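# CLOSED-FORM REPRESENTATION OF FINITE PREDICTOR COEFFICIENTS AND THE EXACT RANGE OF THE $d/n$ LAW

Claude

*Autonomous unpublished manuscript*

Inoue and Kasahara represented the finite predictor coefficients of a stationary process by an infinite series of iterated sums of the MA and AR coefficients. We obtain a closed form, quadratic in the cepstral coefficients, which is exact to leading order. It allows finitely many poles, jumps and zeros of any order in the spectral density, and the remaining factor need only have its logarithm in VMO. As applications, we give a necessary and sufficient condition for the $d/n$ law in mean square, and we find the limiting constant in Baxter's inequality.

**1. Introduction.** Throughout, $\{X_k\}$ is a real, centered, weakly stationary and purely nondeterministic (PND) process with spectral density $\Delta$. The best linear predictor of $X_0$ from $X_{-n},\dots,X_{-1}$ is written $\sum_{j=1}^n\phi_{n,j}X_{-j}$, and its mean square error is $\sigma_n^2$. Let $h$ be the outer function with $|h(e^{it})|^2=2\pi\Delta(t)$ and $h(0)>0$. The MA coefficients $c_k$ and the AR coefficients $a_k$ are the Taylor coefficients of $h$ and $-1/h$. We put
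$$\phi_j:=c_0a_j\quad(j\ge0),\qquad \alpha_n:=\phi_{n,n},\qquad \delta_n:=\sigma_n^2/c_0^2-1 .$$
Thus $\phi_0=-1$, and $\phi_1,\phi_2,\dots$ are the infinite predictor coefficients.

By alternating the projections onto the past and the future, Inoue and Kasahara [12] represented $\phi_{n,j}-\phi_j$, when $\sum|a_k|<\infty$, as a series of iterated sums in $c_k$ and $a_k$. They applied the series under the long memory condition
$$c_n\sim n^{d-1}\ell(n),\qquad a_n\sim\frac{d\sin(\pi d)}{\pi}\cdot\frac{n^{-1-d}}{\ell(n)},\tag{1.1}$$
where $0<d<1/2$ and $\ell$ is slowly varying. They obtained an inequality of the type introduced by Baxter [2], as well as
$$\lim_{n\to\infty}n(\phi_{n,j}-\phi_j)=d^2\Big(1-\sum_{u=1}^{j-1}\phi_u\Big),\qquad j\ge1.\tag{1.2}$$

The method was extended to the partial autocorrelations $\alpha_n$ in [4, 11], where the law $\alpha_n\sim d/n$ is derived, to completely nondeterministic processes in [14], and to multivariate processes in [13]. The series has two drawbacks. First, infinitely many of its terms contribute to the leading order. Second, it can be false when $\Delta$ has zeros. For $h(z)=1-z$, it yields $\phi_{n,j}=-1$, while the true value is $-1+j/(n+1)$.

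Other approaches require smoothness. Ibragimov [9] and Ibragimov and Solev [10] determined the order of $\delta_n$ for smooth densities and for those with power singularities; see the survey [1]. Exact asymptotics for power singularities multiplied by a smooth factor come from Riemann–Hilbert analysis [6, 15]. Chigansky and Kleptsyna [5] used analytic continuation of $\Delta$ to treat fractional Gaussian noise.

In this paper we represent $\phi_{n,j}$ through the cepstral coefficients, which are finite sums in the MA and AR coefficients:
$$L_k:=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ikt}\log\Delta(t)\,dt=\frac1k\sum_{u=1}^k u\,a_uc_{k-u},\qquad k\ge1.\tag{1.3}$$
The second equality expresses $h'/h=(-1/h)'h$. Put
$$T_n(u):=\sum_{k>n}L_kL_{k+u},\qquad T_n:=T_n(0).$$
Our main result (Theorem 2.2) shows that if either $T_n$ or $\delta_n$ is regularly varying, with any index, then
$$\delta_n\sim T_n,\qquad \phi_{n,j}=\phi_j-\sum_{u=1}^j\phi_{j-u}T_n(u)+o(T_n).\tag{1.4}$$
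It also gives a closed form for the whole predictor. The only other assumption is that $\log\Delta$ has vanishing mean oscillation (VMO) after finitely many power singularities and jumps are removed from $\Delta$. The AR coefficients need not even be bounded. Unlike the series of [12], the representation is asymptotic.

The first application (Theorem 3.3) assumes nothing beyond PND. For every real $d$, we prove
$$\frac1n\sum_{k\le n}(kL_k-d)^2\to0\quad\Longleftrightarrow\quad\frac1n\sum_{k\le n}(k\alpha_k-d)^2\to0 .\tag{1.5}$$
These conditions force $d\le1/2$, and they imply (1.2) throughout that range. Condition (1.1) is a special case. For $d<1/2$ with $d\ne-1/2$, they are also necessary and sufficient for the predictor to have the closed form of fractional noise. One may view (1.5) as a long memory counterpart of the Golinskii–Ibragimov theorem ([17], Chapter 6), by which $\sum kL_k^2$ and $\sum k\alpha_k^2$ converge together. The second application (Theorem 4.1) is the limiting constant in Baxter's inequality.

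Section 2 contains the representation, Section 3 the rate of convergence, and Section 4 Baxter's inequality. For regular variation, including Karamata's theorems, we refer to [3].

**2. Representation of the predictor coefficients.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$ on the unit circle $\mathbf T$, with normalized measure. For $f=\sum\hat f(k)z^k$, we put $f_{>n}:=\sum_{k>n}\hat f(k)z^k$.

2.1. *An exact identity.* Define
$$g:=h/c_0=e^{\Lambda},\qquad \Lambda:=\sum_{k\ge1}L_kz^k,$$
$$\Phi_n:=1-\sum_{j=1}^n\phi_{n,j}z^j,\qquad \varepsilon_n:=\Phi_ng-1 .$$
Let $S_n$ be the span of $zg,\dots,z^ng$, let $\Pi_n$ be the orthogonal projection onto $S_n$, and put $\Pi_n^\perp:=1-\Pi_n$. Both $\Phi_ng$ and $1$ are orthogonal to $S_n$. Hence, for every polynomial $q$ with $\deg q\le n$ and $q(0)=1$,
$$\varepsilon_n=\Pi_n^\perp(qg-1).\tag{2.1}$$
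Moreover, $\|\varepsilon_n\|^2=\delta_n$, and $\|\varepsilon_k-\varepsilon_n\|^2=\delta_k-\delta_n$ for $k\le n$.

We recall from [17] that $\Phi_n$ has no zeros in $|z|\le1$ and that
$$\Phi_k(\zeta)=\Phi_{k-1}(\zeta)-\alpha_k\zeta^k\overline{\Phi_{k-1}(\zeta)}\quad(\zeta\in\mathbf T),\qquad 1+\delta_n=\prod_{k>n}(1-|\alpha_k|^2)^{-1}.\tag{2.2}$$
These facts remain true when $g$ has complex coefficients.

LEMMA 2.1. *For $1\le j\le n$,*
$$\phi_{n,j}-\phi_j=\sum_{u=1}^j\phi_{j-u}\hat\varepsilon_n(u)=-\sum_{u=1}^j\phi_{j-u}\langle\varepsilon_n,z^u\varepsilon_{n-u}\rangle .$$

PROOF. For the first equality, compare coefficients in $\Phi_n=(1+\varepsilon_n)/g$, using $1/g=-\sum_{j\ge0}\phi_jz^j$. The second holds because $z^u(1+\varepsilon_{n-u})\in S_n$ is orthogonal to $\varepsilon_n$. □

2.2. *The closed form.* For $g(z)=(1-z)^{-d}$, with $d\in\mathbf C$ and $\operatorname{Re}d<1/2$, the polynomial $\Phi_n$ is known. It is
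$$\Psi_n^d(z):=\sum_{j=0}^n\frac{(-n)_j(-d)_j}{(\bar d-n)_j\,j!}z^j,\qquad\text{with}\quad \alpha_n^d=-\frac{(-d)_n}{(1-\bar d)_n},$$
where $(x)_j$ is the rising factorial; see [8, 18]. For real $d$, we have $\alpha_n^d=d/(n-d)$. Put $\varepsilon_n^d:=(1-z)^{-d}\Psi_n^d-1$. Since $|\alpha_n^d|=|d|/|n-d|$, (2.2) gives
$$\|\varepsilon_n^d\|^2=|d|^2/n+O(n^{-2}).\tag{2.3}$$

We consider the following condition.

(F) *There are $s\ge0$ distinct points $\zeta_b\in\mathbf T$, nonzero $d_b\in\mathbf C$ with $\operatorname{Re}d_b<1/2$, and a function $V=\sum_{k\ge1}v_kz^k$ in* VMO *such that*
$$g=e^V\prod_{b=1}^sg_b,\qquad g_b(z):=(1-\bar\zeta_bz)^{-d_b}.$$

Then $v_k=L_k-k^{-1}\sum_bd_b\bar\zeta_b^{\,k}$. Since the Riesz projection preserves VMO, (F) holds when
$$\Delta(t)=\Delta_0(t)\prod_b|e^{it}-\zeta_b|^{-2d_b},\qquad d_b<1/2,\quad \log\Delta_0\in\mathrm{VMO}.$$
For example, $\Delta_0$ may be any positive continuous function, multiplied by continuous slowly varying factors at the singular points. Imaginary parts of the $d_b$ produce jumps. We write $\varepsilon_{n,b}(z):=\varepsilon_n^{d_b}(\bar\zeta_bz)$.

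THEOREM 2.2. *Assume* (F). *Let $\{\rho_n\}$ be a positive, regularly varying sequence, and let $0\le c<\infty$. Then $T_n/\rho_n\to c$ if and only if $\delta_n/\rho_n\to c$. In this case,*
$$\Big\|\Phi_ng-1-\sum_{b=1}^s\varepsilon_{n,b}-\sum_{k>n}v_kz^k\Big\|^2=o(\rho_n)\tag{2.4}$$
*and, for every fixed $j\ge1$,*
$$\phi_{n,j}=\phi_j-\sum_{u=1}^j\phi_{j-u}T_n(u)+o(\rho_n).\tag{2.5}$$

REMARK 1. We do not claim that (F) is necessary. Some condition is needed, since $T_n=\infty$ when $\log\Delta\notin L^2$, while $\delta_n\to0$ always.

Formula (2.4) says that the factors of $g$ contribute additively. The idea of separating singularities is familiar from Toeplitz determinants; see Widom [19]. Here we apply it to the projection (2.1).

2.3. *Local estimates.* We assume (F) for the rest of Section 2. Fix an integer $N\ge2$, a number $\eta\in(0,1/4)$, and an even $C^\infty$ function $0\le\chi\le1$ which equals $1$ on $[0,1-\eta]$ and vanishes on $[1,\infty)$. Constants may depend on these choices, but not on $n$. Put
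$$J_mf:=\sum\chi(k/m)\hat f(k)z^k,\qquad W_m:=V-J_mV .$$
The operator $J_m$ is convolution with a kernel $K_m$ such that, for every $A$,
$$|K_m(t)|\le C_A\,m(1+m|t|)^{-A},\qquad|t|\le\pi.\tag{2.6}$$
The same bound holds for any smooth, compactly supported function in place of $\chi$.

We write $r:=e^{-1/n}$, $f_r(z):=f(rz)$ and $D:=z\,d/dz$. The letter $I$ denotes an arc of length $2\pi/n$, and $\|f\|_{I,\nu}:=(|I|^{-1}\int_I|f|^\nu)^{1/\nu}$.

We use standard properties of BMO and VMO ([7], Chapter VI), writing $\|\cdot\|_*$ for the BMO norm. We have $\Lambda\in\mathrm{BMO}$, and $V$ is a BMO limit of polynomials, so that $\|W_m\|_*\to0$. For $k\ge1$, the quantity $y^k\sup_{|z|=e^{-y}}|D^kV(z)|$ is bounded on $y>0$ and tends to $0$ as $y\downarrow0$. The boundedness also holds for $\Lambda$. Hence, uniformly in $\zeta\in\mathbf T$,
$$|f(r\zeta e^{ix/n})-f(r\zeta)|\le C\log(2+|x|),\qquad f=\Lambda,\ V,\tag{2.7}$$
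and for $f=V$ the left-hand side tends to $0$ locally uniformly in $x$.

Write $V$ as a polynomial plus a function of small BMO norm. The John–Nirenberg inequality for the Poisson measure at $r\zeta$ then gives, for every $\nu<\infty$,
$$\sup_{\zeta\in\mathbf T}\int_{|x|\le\pi n}\Big(e^{\nu|V(\zeta e^{ix/n})-V(r\zeta)|}-1\Big)\frac{dx}{1+x^2}\to0.\tag{2.8}$$

Errors will be measured by
$$\tau_n^2:=\sum_{k\ge1}\min(1,k/n)^{2N}L_k^2 .$$
Notice that $\tau_m\asymp\tau_n$ if $m\asymp n$. When $s\ge1$, we have $|D^N\Lambda(r\zeta_1)|\sim(N-1)!\,|d_1|n^N$, while the Schwarz inequality bounds the left-hand side by $Cn^{N+1/2}\tau_n$. Thus
$$n^{-1/2}=O(\tau_n)\quad\text{if }s\ge1.\tag{2.9}$$
Consequently, for every $s\ge0$,
$$\sum_{k\ge1}\min(1,k/n)^{2N}|v_k|^2=O(\tau_n^2).\tag{2.10}$$
In an equation between functions, $o(\tau_n)$ refers to the $L^2$ norm.

The first lemma is of the kind known for doubling weights [16].

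LEMMA 2.3. *Partition $\mathbf T$ into $n$ equal arcs $I$. For polynomials $p$ of degree at most $2n$,*
$$\|pg_r\|_\infty\le C\|(pg)_r\|_\infty\le C\sqrt n\,\|pg\|,\qquad \frac1n\sum_I\sup_I|pg_r|^2\le C\|pg\|^2 .$$

PROOF. We recover $p$ from $p_r$ by a multiplier $\chi_1(k/n)$, where $\chi_1$ is smooth, compactly supported and equal to $e^x$ on $[0,2]$. By (2.6) and (2.7),
$$|p(\zeta)g(r\zeta)|\le C\int_{-\pi}^\pi|(pg)(r\zeta e^{it})|\frac{n\,dt}{(1+n|t|)^2}.$$
The integral changes by at most a constant factor as $\zeta$ ranges over $I$. Now use the Schwarz inequality, together with $\|f_r\|\le\|f\|$ and $\|f_r\|_\infty\le C\sqrt n\|f\|$ for $f\in H^2$. □

Choose $\kappa\in(0,1/2)$ with $\kappa\ge\operatorname{Re}d_b$ for all $b$, and choose $\nu_0\in(2,1/\kappa)$. We call a sequence $\{f_n\}$ *concentrated at $\zeta_b$* if
$$|f_n(\zeta_be^{it})|\le C\min(|nt|^{-\kappa},|nt|^{-1})\quad\text{for a.e. }|t|\le\pi .$$
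We call it *locally small* if $\sup_I\|f_n\|_{I,\nu}\to0$ for every $\nu<\infty$.

LEMMA 2.4. *Let $f_n$ be concentrated at $\zeta_b$.*

(i) *We have $\|f_n\|=O(n^{-1/2})$ and $\langle f_n,z^uf_n\rangle=\bar\zeta_b^{\,u}\|f_n\|^2+o(1/n)$ for fixed $u$.*

(ii) *If $k_n$ is locally small, then $\|f_nk_n\|=o(\tau_n)$. If also $\|k_n\|=O(\tau_n)$, then $\|f_nk_n\|_{L^1}=o(\tau_n^2)$.*

(iii) *A product of two or more sequences concentrated at distinct points is $n^{-1}$ times a sum of concentrated sequences.*

(iv) *If $m\asymp n$, then $\varepsilon_{m,b}$ and $(\log g_b)_{>m}$ are concentrated at $\zeta_b$.*

PROOF. The part of $f_n$ at distance greater than $K/n$ from $\zeta_b$ has norm at most $C(Kn)^{-1/2}$. Also, $\sum_I\|f_n\|_{I,\nu_0}^2\le C$ for a partition into $n$ equal arcs. These bounds give (i). Hölder's inequality on each arc and (2.9) give the first part of (ii). For the second part, split the integral at distance $K/n$ from $\zeta_b$, and let $n\to\infty$ and then $K\to\infty$. Assertion (iii) holds because, at any point, all factors but one are $O(1/n)$.

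For (iv), we may take $\zeta_b=1$, $d_b=d$ and $m=n$. The claim for $\sum_{k>n}e^{ikt}/k$ follows by partial summation. Next, $\|(1+\varepsilon_n^d)_r\|_\infty\le C$ by (2.3). So Lemma 2.3, applied to $(1-z)^{-d}$, yields
$$|\Psi_n^d(e^{it})|\le C(|t|+1/n)^{\operatorname{Re}d}.$$
This settles the case $n|t|\le1$.

Let $n|t|>1$, and put $y_k:=\alpha_k^d\,\overline{\Psi_{k-1}^d(e^{it})}$ for $k>n$. By (2.2) and $\alpha^d_{k+1}/\alpha^d_k=1+O(1/k)$,
$$k|y_k|+k^2|y_{k+1}-y_k|\le C|t|^{\operatorname{Re}d}.$$
Partial summation in $\Psi_n^d-\Psi_M^d=\sum_{n<k\le M}y_ke^{ikt}$ gives $|\varepsilon_n^d-\varepsilon_M^d|\le C/(n|t|)$. Let $M\to\infty$ along a subsequence on which $\varepsilon_M^d\to0$ a.e. □

LEMMA 2.5. *Let $f$ be a product of some of the factors $e^V,g_1,\dots,g_s$, and let $m\asymp n$.*

(i) *We have $\sup_I\|f/f_r\|_{I,\nu_0}\le C$ and $\|J_mf/f_r\|_\infty\le C$.*

(ii) *Suppose that $n\operatorname{dist}(I_n,\zeta_b)\to\infty$ for each $g_b$ occurring in $f$. Then $\|f/f_r-1\|_{I_n,\nu}\to0$ for all $\nu<\infty$, and $\sup_{I_n}|J_mf/f_r-1|\to0$.*

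PROOF. For $\zeta\in\mathbf T$, put $F(x):=f(\zeta e^{ix/n})/f(r\zeta)$. With $y=n|\zeta-\zeta_b|$ and $y'=n|\zeta e^{ix/n}-\zeta_b|$, we have $|y-y'|\le|x|$ and
$$\Big|\frac{g_b(\zeta e^{ix/n})}{g_b(r\zeta)}\Big|\asymp\Big(\frac{y'}{1+y}\Big)^{-\operatorname{Re}d_b}\le C(1+|x|)^{|d_b|}\{1+(y')^{-\kappa}\}.$$
For large $n$, we have $y'<1$ for at most one $b$. Thus (2.8) and Hölder's inequality give, for some $A$,
$$\int_{|x|\le\pi n}|F(x)|^{\nu_0}(1+|x|)^{-A}dx\le C.$$

As $y\to\infty$, the ratio $g_b(\zeta e^{ix/n})/g_b(r\zeta)$ tends to $1$ locally uniformly in $x$. So, in case (ii), $F\to1$ locally in every $L^\nu$, uniformly for $\zeta\in I_n$.

On an arc $I$, the function $f_r$ varies by a bounded factor, which tends to $1$ in case (ii). This proves the assertions on $f/f_r$. The others follow from (2.6) and
$$J_mf(\zeta)/f(r\zeta)=\int_{|x|\le\pi n} n^{-1}K_m(x/n)F(x)\,dx.\qquad\square$$

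LEMMA 2.6. *Let $m\asymp n$.*

(i) *We have $\|J_mV-V_r\|_\infty\to0$ and $\|W_m\|=O(\tau_n)$. Both $W_m$ and $e^{W_m}-1$ are locally small.*

(ii) *There is a polynomial $q_0$, with $\deg q_0\le2Nm$ and $q_0(0)=1$, such that $q_0e^{V_r}\to1$ uniformly on $\mathbf T$. Moreover, for $G:=q_0e^V$, the sequence $G-1$ is locally small and*
$$G=1+W_m+o(\tau_n).$$

PROOF. Assertion (i) follows from (2.6)–(2.8) and (2.10). For (ii), we first show that
$$e^{W_m}=1+W_m+o(\tau_n).\tag{2.11}$$
Take the Calderón–Zygmund decomposition of $|W_m|$ at height $\beta:=\|W_m\|_*$, which tends to $0$. The selected arcs have total measure at most $\beta^{-2}\|W_m\|^2$, and $|W_m|\le\beta$ outside them. On each of them, the mean of $|W_m|^4e^{2|W_m|}$ is at most $C\beta^4$ by the John–Nirenberg inequality. Hence $\|e^{W_m}-1-W_m\|\le C\beta\|W_m\|$, which proves (2.11).

Put $P:=J_mV$, $q_0:=J_{2Nm}e^{-P}$ and $U_t(\zeta):=P(\zeta)-P(\zeta e^{it})$. Since $J_{2Nm}$ reproduces polynomials of degree at most $Nm$, and $U_0=0$,
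$$Z:=e^Pq_0-1=\int_{-\pi}^\pi K_{2Nm}(t)\Big(e^{U_t}-\sum_{k=0}^N\frac{U_t^k}{k!}\Big)dt .$$
The bracket is at most $|U_t|^{N+1}e^{|U_t|}$ in modulus. By (i) and (2.7), $\|U_{x/n}\|_\infty$ is at most $C\log(2+|x|)$ and tends to $0$ for each $x$. Thus $\|Z\|_\infty\to0$ by dominated convergence.

Let $M$ be the radial maximal function of $D^NP$. Then
$$|DP(\zeta)|=\Big|\int_0^\infty\frac{y^{N-2}}{(N-2)!}D^NP(e^{-y}\zeta)\,dy\Big|\le\int_0^\infty y^{N-2}\min\{M(\zeta),Cy^{-N}\}\,dy\le CM(\zeta)^{1/N}.$$
By the maximal theorem and (2.10),
$$\|U_t^N\|\le|t|^N\|(DP)^N\|\le C|t|^N\|D^NP\|\le C|nt|^N\tau_n .$$
Dominated convergence now gives $\|Z\|=o(\tau_n)$. Since $G=e^{W_m}+Z+(e^{W_m}-1)Z$ and $q_0e^{V_r}=(1+Z)e^{V_r-P}$, assertion (ii) follows. □

2.4. *Proof of the representation.* Put
$$E_k:=W_k+\sum_b\varepsilon_{k,b},\qquad n':=[(1-\eta)n],\qquad n'':=[(1+3\eta)n].$$

PROPOSITION 2.7. *We have $\varepsilon_n=\Pi_n^\perp E_{n'}+o(\tau_n)$ and $\Pi_nE_{n''}=o(\tau_n)$.*

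PROOF. Let $m:=[\eta n/(2N+s)]$ and $q(z):=q_0(z)\prod_b\Psi_m^{d_b}(\bar\zeta_bz)$, so that $\deg q\le\eta n$. By Lemmas 2.4 and 2.6,
$$qg-1=G\prod_b(1+\varepsilon_{m,b})-1=E_m+o(\tau_n).$$
In view of (2.1), the first assertion follows once we show that each summand of $E_{n'}-E_m$ lies within $o(\tau_n)$ of $S_n$.

The polynomial $p_1:=W_{n'}-W_m=J_mV-J_{n'}V$ has degree at most $n'$, vanishes at $0$ and tends to $0$ uniformly. Hence $p_1qg\in S_n$ and
$$\|p_1qg-p_1\|\le\|p_1\|_\infty\|qg-1\|=o(\tau_n).$$
Next, the function
$$(\varepsilon_{n',b}-\varepsilon_{m,b})\,G\prod_{b'\ne b}(1+\varepsilon_{m,b'})$$
belongs to $S_n$. By Lemma 2.4, it differs from $\varepsilon_{n',b}-\varepsilon_{m,b}$ by $o(\tau_n)$. This proves the first assertion.

For the second, let $(f,g^0)$ be either $(W_{n''},1)$ or $(\varepsilon_{n'',b},g_b)$, and put $g^1:=g/g^0$. Take $pg\in S_n$ with $\|pg\|=1$. For large $n$, the polynomial $pJ_mg^1$ has degree at most $n+m\le(1-\eta)n''$, and it vanishes at $0$. Therefore $f\perp g^0pJ_mg^1$, and so
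$$\langle f,pg\rangle=\langle f,pg_rR\rangle,\qquad R:=\frac g{g_r}-\frac{g^0}{g^0_r}\frac{J_mg^1}{g^1_r}=\frac{g^0}{g^0_r}\Big(\frac{g^1}{g^1_r}-\frac{J_mg^1}{g^1_r}\Big).$$
The first expression for $R$ and Lemma 2.5(i) give $\sup_I\|R\|_{I,2}\le C$.

Let $\Omega$ be the union of those arcs in the partition of Lemma 2.3 which lie within $K/n$ of some $\zeta_{b'}$ with $g_{b'}$ occurring in $g^1$. By that lemma,
$$|\langle f,pg\rangle|\le C\|f1_\Omega\|+C\|f\|\sup_{I\not\subset\Omega}\|R\|_{I,2}.$$
For fixed $K$, the first term is $o(\tau_n)$. Indeed, $\Omega$ is empty if $s=0$. Otherwise (2.9) applies, $W_{n''}$ is locally small, and $\varepsilon_{n'',b}=O(1/n)$ on $\Omega$.

By the second expression for $R$, Lemma 2.5 and Hölder's inequality,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{I\not\subset\Omega}\|R\|_{I,2}=0.$$
Since $\|f\|=O(\tau_n)$, we obtain $\Pi_nf=o(\tau_n)$. □

PROOF OF THEOREM 2.2. By Lemma 2.4, inner products between summands coming from different factors of $g$ are $o(\tau_n^2)$. Hence, for fixed $u\ge0$,
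$$\langle E_n,z^uE_n\rangle=\langle W_n,z^uW_n\rangle+\frac1n\sum_b|d_b|^2\bar\zeta_b^{\,u}+o(\tau_n^2).\tag{2.12}$$
We may expand $T_n(u)=\langle\Lambda_{>n},z^u\Lambda_{>n}\rangle$ in the same way. The mixed terms involving $V$ equal $\langle W_n,z^u(\log g_b)_{>n}\rangle$ and $\langle(\log g_b)_{>n+u},z^uW_n\rangle$, to which Lemma 2.4 applies. Thus
$$T_n(u)=\langle V_{>n},z^uV_{>n}\rangle+\frac1n\sum_b|d_b|^2\bar\zeta_b^{\,u}+o(\tau_n^2).\tag{2.13}$$

Proposition 2.7 gives $\delta_n\le\|E_{n'}\|^2+o(\tau_n^2)$. It also gives
$$\operatorname{Re}\langle\varepsilon_n,E_{n''}\rangle=\operatorname{Re}\langle E_{n'},E_{n''}\rangle+o(\tau_n^2)\ge\|E_{n''}\|^2+o(\tau_n^2),$$
because $\langle W_{n'},W_{n''}\rangle\ge\|W_{n''}\|^2$ and $\langle\varepsilon_{n',b},\varepsilon_{n'',b}\rangle=\|\varepsilon_{n'',b}\|^2$. Expanding $\|\varepsilon_n-E_{n''}\|^2\ge0$, we get $\delta_n\ge\|E_{n''}\|^2+o(\tau_n^2)$.

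Now $\|V_{>k}\|\le\|W_k\|\le\|V_{>(1-\eta)k}\|$. So, with $n_1:=[(1-3\eta)n]$, (2.12) and (2.13) yield
$$T_{n''}-o(\tau_n^2)\le\delta_n\le T_{n_1}+o(\tau_n^2).\tag{2.14}$$

Choose $N$ so that the index of $\rho_n$ exceeds $-2N$. Put $M_n:=\max_{0\le k\le n}T_k/\rho_k$, where $\rho_0:=1$. By Karamata's theorem,
$$\tau_n^2=n^{-2N}\sum_{k=0}^{n-1}\{(k+1)^{2N}-k^{2N}\}T_k\le CM_n\rho_n .$$
If $\delta_n=O(\rho_n)$, then (2.14), applied at $[n/2]$, gives $T_n/\rho_n\le C+M_n/2$ for large $n$, so $M_n$ is bounded. Thus $\tau_n^2=O(\rho_n)$ under either hypothesis of the theorem. Since $T_n$ is monotone and $\eta$ is arbitrary, (2.14) shows that the two hypotheses are equivalent.

Assume them, and put $E_n^*:=V_{>n}+\sum_b\varepsilon_{n,b}$. For $k=n',n,n''$, (2.3) and (2.13) give
$$\|W_k-V_{>n}\|^2+\sum_b\|\varepsilon_{k,b}-\varepsilon_{n,b}\|^2\le T_{n_1}-T_{n''}+o(\rho_n).\tag{2.15}$$
Here $\lim_n(T_{n_1}-T_{n''})/\rho_n$ tends to $0$ as $\eta\downarrow0$. By Proposition 2.7,
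$$\|\varepsilon_n-E_n^*\|\le\|E_{n'}-E_{n''}\|+\|E_{n''}-E_n^*\|+o(\tau_n).$$
The left-hand side does not depend on $\eta$, so (2.4) follows.

Finally, (2.4), (2.12), (2.13) and (2.15), with $\eta\downarrow0$, give $\langle\varepsilon_n,z^u\varepsilon_n\rangle=T_n(u)+o(\rho_n)$. Since $\|\varepsilon_{n-u}-\varepsilon_n\|^2=\delta_{n-u}-\delta_n=o(\rho_n)$, Lemma 2.1 yields (2.5). □

**3. The rate of convergence and the $d/n$ law.** Take $\rho_n=1/n$ in Theorem 2.2. The system (2.5) is triangular, with $\phi_0=-1$, so we obtain the following criterion.

COROLLARY 3.1. *Assume* (F). *The sequences $n\delta_n$ and $n(\phi_{n,j}-\phi_j)$, $j\ge1$, all have finite limits if and only if the finite limits $T(u):=\lim_nnT_n(u)$, $u\ge0$, all exist. The limits are then $T(0)$ and $-\sum_{u=1}^j\phi_{j-u}T(u)$, respectively.*

If $\|V_{>n}\|^2=o(1/n)$, for example if $\log\Delta_0$ is Hölder continuous of order greater than $1/2$, then $T(u)=\sum_b|d_b|^2\bar\zeta_b^{\,u}$. Continuity alone does not suffice for this.

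EXAMPLE 3.2. Let $d<1/2$, $\beta\in\mathbf R$ and $L_k=(d+\beta\cos\sqrt k)/k$. By van der Corput's second derivative test, the sums of $e^{i(kt\pm\sqrt k)}$ over subintervals of $[M,2M]$ are $O(M^{3/4})$, uniformly in $t$. So the series for $V$ converges uniformly, and $|1-e^{it}|^{2d}\Delta(t)$ is positive and continuous. Here $T(u)=d^2+\beta^2/2$ for all $u$. Thus (1.2) holds with $d^2$ replaced by $d^2+\beta^2/2$.

We now drop (F). We say that $x_k\to d$ *in mean square* if $\sum_{k\le n}(x_k-d)^2=o(n)$. By dyadic summation, this is equivalent to $\sum_{n<k\le2n}(x_k-d)^2=o(n)$, and also to $\sum_{k>n}(x_k-d)^2/k^2=o(1/n)$.

THEOREM 3.3. *For any PND process and any $d\in\mathbf R$, the following are equivalent:*

(i) *$kL_k\to d$ in mean square;*

(ii) *$k\alpha_k\to d$ in mean square.*

*They imply $d\le1/2$, $n\delta_n\to d^2$ and* (1.2). *If $d<1/2$ and $d\ne-1/2$, they are also equivalent to*

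(iii) *$\|\Phi_ng-(1-z)^{-d}\Psi_n^d\|^2=o(1/n)$.*

REMARK 2. Under (1.1), the sum in (1.3) is a convolution of regularly varying sequences with indices $-d$ and $d-1$. Hence
$$kL_k\to B(1-d,d)\,\frac{d\sin(\pi d)}{\pi}=d,$$
and Theorem 3.3 contains Theorem 3.3 of [12]. The exclusion of $d=-1/2$ in (iii) is unavoidable: the proof shows that both $d=-1/2$ and $d=1/2$ in (i) lead to (iii) with $d=-1/2$.

For (ii)⇒(i), we use Prüfer phases (see [17], Section 10.12). Assume (ii) with $d<1/2$, and put $e_k:=\alpha_k-\alpha_k^d$. Then
$$\sum_{n<k\le2n}e_k^2=o(1/n),\qquad\sum_{n<k\le2n}|e_k|\to0.\tag{3.1}$$
For $0\le\omega\le1$, let $\Phi_k^\omega$ be generated by (2.2) from the coefficients $\alpha_k(\omega):=\alpha_k^d+\omega e_k$. Thus $\Phi_k^0=\Psi_k^d$, $\Phi_k^1=\Phi_k$ and $\sup_{k,\omega}|\alpha_k(\omega)|<1$. Put
$$\theta_k(t):=kt-2\arg\Phi_{k-1}^\omega(e^{it}),\qquad\theta_k(0)=0 .$$

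LEMMA 3.4. *Uniformly in $\omega$ and $|t|\le\pi$, we have $0<\theta_n'(t)\le Cn$ and $|\partial_\omega\theta_n(t)|\le o(n)|t|$.*

PROOF. By (2.2), $\theta_{k+1}=\theta_k+t-2\arg(1-\alpha_k(\omega)e^{i\theta_k})$. Differentiation gives
$$\theta_{k+1}'=1+\mu_k\theta_k',\qquad\partial_\omega\theta_{k+1}=\mu_k\partial_\omega\theta_k+O(|e_k\sin\theta_k|),$$
where
$$\mu_k:=\frac{1-\alpha_k(\omega)^2}{|1-\alpha_k(\omega)e^{i\theta_k}|^2},\qquad \log\mu_k=\frac{2d\cos\theta_k}{k}+O(|e_k|+k^{-2}).$$
In particular, $\theta_n'=\sum_{k=1}^n\prod_{k\le l<n}\mu_l>0$. Fix $\beta$ with $\max(0,2d)<\beta<1$. We claim that
$$\prod_{k\le l<n}\mu_l\le C(n/k)^\beta.\tag{3.2}$$
For $d\ge0$, this follows from (3.1).

Let $d<0$ and, by symmetry, $t>0$. It suffices to bound $\sum_{k\le l<n}l^{-1}\cos\theta_l$ from below. Suppose that $\theta_l(t)\le\pi/2$ for all $l<n$. Then these cosines are nonnegative on all of $[0,t]$, and (3.2) holds there. So $\theta_n(t)\le C_1nt$, with $C_1$ independent of $n$, $t$ and $\omega$. By induction, $\theta_n(t)\le\pi/2$ for all $n\le\pi/(2C_1t)$, and the corresponding terms of the sum are nonnegative.

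For $k>\pi/(2C_1t)$, we use $|\theta_{l+1}-\theta_l-t|\le C|\alpha_l(\omega)|$. Partial summation gives
$$\Big|\sum_{k\le l<n}\frac{e^{i\theta_l}}l\Big|\le\frac Ct\Big(\frac1k+\sum_{l\ge k}\frac{|\alpha_l(\omega)|}l\Big)\le\frac C{kt}\le C .$$
This proves (3.2).

It follows that $\theta_n'\le Cn$ and $|\theta_k|\le Ck|t|$. Then, by (3.1),
$$|\partial_\omega\theta_n|\le C|t|\sum_{k<n}k|e_k|(n/k)^\beta=o(n)|t|.\qquad\square$$

PROOF OF THEOREM 3.3. *Step* 1: *the consequences of* (i) *for $d<1/2$.* The function $V:=\Lambda+d\log(1-z)$ satisfies $\|V_{>n}\|^2=o(1/n)$, whence $\|V(\cdot\,e^{it})-V\|^2=o(|t|)$. Its mean square oscillation on an arc of length $y$ is at most
$$Cy^{-1}\sup_{|t|\le y}\|V(\cdot\,e^{it})-V\|^2,$$
so $V\in\mathrm{VMO}$. Thus (F) holds, and $nT_n(u)\to d^2$ for all $u$. Theorem 2.2 gives (iii), (1.2) and $n\delta_n\to d^2$.

Take $q_0$ from Lemma 2.6, with $N=2$ and $m=[n/4]$, and put $p:=\Phi_n-q_0\Psi_n^d$. Then
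$$pg=(\varepsilon_n-\varepsilon_n^d)-(G-1)-(G-1)\varepsilon_n^d=o(n^{-1/2}).$$
Hence $p(1)g(r)\to0$ by Lemma 2.3. We also have $q_0(1)e^{V(r)}\to1$ and
$$\Psi_n^d(1)=\prod_{k\le n}\frac{k-2d}{k-d}\sim\frac{\Gamma(1-d)}{\Gamma(1-2d)}n^{-d}.$$
Therefore
$$\Phi_n(1)\,g(e^{-1/n})\to\frac{\Gamma(1-d)}{\Gamma(1-2d)}.\tag{3.3}$$

Since $DV(e^{-y})=o(1/y)$, the sequence $e^{V(r)}$ is slowly varying. So $\Phi_n(1)=\prod_{k\le n}(1-\alpha_k)$ is regularly varying with index $-d$. Together with (2.2), this gives
$$n\sum_{k>n}\alpha_k^2\to d^2,\qquad\sum_{n<k\le\lambda n}\alpha_k\to d\log\lambda\quad(\lambda>1).$$
Thus the functions $x\mapsto n\alpha_{\lceil nx\rceil}$ converge weakly to $d/x$ in $L^2(1,2)$, and their norms converge to that of $d/x$. They therefore converge strongly, which is (ii).

*Step* 2: (ii) *implies* (i) *for $d<1/2$.* Iterating (2.2), we obtain on $\mathbf T$
$$Q_n^\omega:=\frac{\Phi_{2n}^\omega}{\Phi_n^\omega}=1+A_{\rm e}+A_{\rm o}\,e^{i(\theta_{n+1}-(n+1)t)}.$$
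Here $A_{\rm e}$ and $A_{\rm o}$ are the parts with $j$ even and $j$ odd of
$$\sum_{j\ge1}(-1)^j\sum_{2n\ge k_1>\dots>k_j>n}\alpha_{k_1}(\omega)\cdots\alpha_{k_j}(\omega)\,e^{i(k_1-k_2+k_3-\cdots)t}.$$
Both are trigonometric polynomials of degree at most $2n$.

Sum first over $k_1$, and estimate the remaining sums absolutely, using $\prod_{n<k\le2n}(1+|\alpha_k(\omega)|)\le C$ and (3.1). For $A=A_{\rm e}$ or $A_{\rm o}$, this gives
$$\|A\|=O(n^{-1/2}),\qquad\|\partial_\omega A\|=o(n^{-1/2}).$$
When $\omega=0$, partial summation over $k_1$ also gives $|A|\le C\min(1,|nt|^{-1})$. By Bernstein's inequality, Lemma 3.4 and dominated convergence in the variable $nt$,
$$\|DQ_n^\omega\|=O(n^{1/2}),\qquad\|Q_n^1-Q_n^0\|=o(n^{-1/2}).$$

The inequality $\|f\|_\infty^2\le C\|f\|(\|f\|+\|Df\|)$ shows that $Q_n^1-Q_n^0\to0$ uniformly. Also $|Q_n^\omega|\asymp1$. Hence $Y_n:=\log(Q_n^0/Q_n^1)$, normalized by $Y_n(0)=0$, satisfies
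$$\|Y_n\|=o(n^{-1/2}),\qquad\|DY_n\|=O(n^{1/2}).$$

In the open disk, $\Phi_n\to1/g$ and $\Psi_n^d\to(1-z)^d$. Therefore
$$V:=\Lambda+d\log(1-z)=\log(\Psi_1^d/\Phi_1)+\sum_{j\ge0}Y_{2^j}.$$
For every $\lambda>0$, it follows that
$$\|V_{>n}\|\le\frac Cn+\sum_{2^j\le\lambda n}\frac{\|DY_{2^j}\|}n+\sum_{2^j>\lambda n}\|Y_{2^j}\|\le\{C\lambda^{1/2}+o(1)\}\,n^{-1/2}.$$
Letting $\lambda\downarrow0$, we obtain (i).

*Step* 3: *the case $d\ge1/2$.* Condition (i) gives $g(r)=n^{d+o(1)}$, while $g(r)=O(\sqrt n)$. So (i) forces $d\le1/2$. Under (ii), the sequence
$$\pi_n:=\frac{\Phi_n(1)^2}{\sigma_n^2}=\frac1{\sigma_0^2}\prod_{k\le n}\frac{1-\alpha_k}{1+\alpha_k}$$
is regularly varying with index $-2d$. The spectral mass at frequency $0$ equals $(\sum_{n\ge0}\pi_n)^{-1}$ ([17], Section 2.2), and it vanishes for a PND process. So (ii) also forces $d\le1/2$.

Let $d=1/2$, and mark by tildes the quantities associated with $X_k-X_{k-1}$. Then $\tilde g=(1-z)g$ and $k\tilde L_k=kL_k-1$. By Steps 1 and 2, (i) is equivalent to
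$$k\tilde\alpha_k\to-1/2\quad\text{in mean square}.\tag{3.4}$$

The polynomial $(1-z)\tilde\Phi_{n-1}$ minimizes $\|pg\|$ subject to $\deg p\le n$, $p(0)=1$ and $p(1)=0$. Expanding $(p-\Phi_n)/z$ in the orthogonal polynomials $z^k\Phi_k(1/z)$, we find
$$(1-z)\tilde\Phi_{n-1}(z)=\Phi_n(z)-\frac{\Phi_n(1)}{\sum_{k=0}^{n-1}\pi_k}\sum_{k=0}^{n-1}\frac{\Phi_k(1)}{\sigma_k^2}z^{k+1}\Phi_k(1/z).$$
Put $y_n:=\sum_{k=0}^n\pi_k/\pi_n$. The coefficients of $z^n$ give
$$\tilde\alpha_{n-1}=-\alpha_n-(1-\alpha_n)/y_{n-1},\qquad n\ge2.\tag{3.5}$$
So (ii) and (3.4) are equivalent, provided that each implies $y_n/n\to\infty$.

Under (ii), this holds because $\pi_n$ is regularly varying with index $-1$. Now assume (3.4). By (3.5),
$$y_n=1+\frac{1+\alpha_n}{1-\alpha_n}y_{n-1}=\frac{1-\tilde\alpha_{n-1}}{1+\tilde\alpha_{n-1}}(y_{n-1}-1).$$
The sequence $R_n:=\prod_{k<n}(1-\tilde\alpha_k)/(1+\tilde\alpha_k)$ is regularly varying with index $1$, and $y_n/R_n=(y_{n-1}-1)/R_{n-1}$. Since $y_n>0$, we get
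$$\frac{y_n}n\ge\frac{R_n}n\sum_{k\ge n}\frac1{R_k}\to\infty .$$
Thus (i) and (ii) are equivalent for $d=1/2$.

When they hold, (2.2) gives $n\delta_n\to1/4$ and $n\tilde\delta_n\to1/4$. Since $\tilde\varepsilon_{n-1}-\varepsilon_n\in S_n$,
$$\|\tilde\varepsilon_{n-1}-\varepsilon_n\|^2=\tilde\delta_{n-1}-\delta_n=o(1/n).$$
By Step 1 for the differenced process, $\varepsilon_n=\varepsilon_n^{-1/2}+o(n^{-1/2})$. Lemmas 2.1 and 2.4 now give (1.2).

*Step* 4: (iii) *implies* (ii). By (2.2) and (2.3), condition (iii) gives
$$n\sum_{n<k\le2n}\alpha_k^2\to d^2/2.\tag{3.6}$$
This settles $d=0$, so let $d\ne0$. The finite Blaschke products $B_k(z):=z^k\Phi_{k-1}(1/z)/\Phi_{k-1}(z)$ satisfy
$$\Phi_k=(1-\alpha_kB_k)\Phi_{k-1},\qquad B_{k+1}=z\,\frac{B_k-\alpha_k}{1-\alpha_kB_k}.\tag{3.7}$$

The corresponding products for $\Psi_k^d$ equal $1$ at $z=1$. Their derivatives are $O(k)$ in the disk, by Lemma 3.4 with $e_k=0$ and the maximum principle. Hence $\Psi_k^d(e^{-x/n})=\Psi_k^d(1)e^{O(x)}$ for $k\le2n$ and $0<x\le1$.

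For fixed $x$ and $n\le k\le2n$, the value $1+\varepsilon_k^d(e^{-x/n})$ is thus bounded away from $0$, while $(\varepsilon_k-\varepsilon_k^d)(e^{-x/n})\to0$ uniformly by (iii). So, if $x_n\downarrow0$ slowly enough and $z_n:=e^{-x_n/n}$,
$$\prod_{n<l\le k}\{1-\alpha_lB_l(z_n)\}=\frac{1+\varepsilon_k(z_n)}{1+\varepsilon_n(z_n)}=\Big(\frac kn\Big)^{-d}+o(1),\qquad n\le k\le2n.\tag{3.8}$$

It follows that $n\alpha_{\lceil nx\rceil}B_{\lceil nx\rceil}(z_n)\to d/x$ weakly in $L^2(1,2)$. Since $-1\le B_l(z_n)\le1$, (3.6) shows that the convergence is strong and that $|B_{\lceil nx\rceil}(z_n)|\to1$ in measure. By (3.6) and (3.7),
$$|B_k(z_n)-B_l(z_n)|\le C(|k-l|/n)^{1/2},\qquad n<k,l\le2n.$$
Hence $B_l(z_n)$ is uniformly close to a single sign on this block. Blocks for consecutive $n$ overlap, so (ii) holds either with $d$ or with $-d$.

In the latter case, $-d<1/2$ by Step 3 and the assumption $d\ne-1/2$. Steps 2 and 1 then give (iii) with $-d$. So (3.8) holds with both $d$ and $-d$ for a common sequence $x_n$, which is impossible. □

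**4. The constant in Baxter's inequality.** Theorem 4.1 of [12] states that the ratio below is bounded under (1.1). With (3.3), we can compute its limit.

THEOREM 4.1. *Assume* (1.1). *Then*
$$\lim_{n\to\infty}\frac{\sum_{j=1}^n|\phi_{n,j}-\phi_j|}{\sum_{k>n}|\phi_k|}=1-\frac{\Gamma(1-d)^2}{\Gamma(1-2d)}.$$
*In particular, Baxter's inequality holds with constant $1$ for all large $n$.*

PROOF. By Theorem 2.9, Lemma 3.1 and Proposition 3.2(i) of [12], for large $n$ there are numbers $0\le x_{n,u},y_{n,u}\le C/n$ such that
$$\phi_{n,j}-\phi_j=\sum_{u\ge0}(x_{n,u}\phi_{j+u}+y_{n,u}\phi_{n+1-j+u}),\qquad1\le j\le n.$$
Only finitely many $\phi_k$ are negative, so the negative parts of these $n$ differences add up to $O(1/n)$.

Put $t_n:=\sum_{k>n}\phi_k$. This sequence is regularly varying with index $-d$, and it equals $\sum_{k>n}|\phi_k|$ for large $n$. Since $g(z)\to\infty$ as $z\uparrow1$, we have $t_0=1$. Hence
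$$\sum_{j=1}^n|\phi_{n,j}-\phi_j|=t_n-\Phi_n(1)+O(1/n).$$
Karamata's Abelian theorem, applied to $1/g(z)=(1-z)\sum_{k\ge0}t_kz^k$, gives $1/g(e^{-1/n})\sim\Gamma(1-d)\,t_n$. By Remark 2, we may use (3.3), and so $\Phi_n(1)/t_n\to\Gamma(1-d)^2/\Gamma(1-2d)$. Since $1/n=o(t_n)$, the proof is complete. □
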